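\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[british]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\me}{\stackrel{\mathrm{ME}}{\sim}}

\title[Towers and measure equivalence]{Towers, coin tossing and measure
equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Bridson, Tweedale and Wilton proved that elementarily free groups are measure
equivalent to free groups. We give a direct proof: a fair coin chooses between
two generators, and the extinction of a critical branching process shows that
the result is a measure equivalence. We also give a short proof of their
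theorem that limit groups virtually embed in positive-genus towers.
\end{abstract}

\maketitle

\section{Introduction}
\noindent Gromov's notion of measure equivalence~\cite{Gro93} abstracts the
relationship between two lattices in one locally compact group. Closed
hyperbolic surface groups are the classical non-free examples of groups measure
equivalent to the free group of rank two. Gaboriau~\cite{Gab05} found many
more, by gluing orientable surfaces of positive genus along a single boundary
curve, and asked whether all limit groups are measure equivalent to free
groups.

Limit groups and elementarily free groups arise in the work of Sela and of
Kharlampovich and Myasnikov on the first-order theory of free groups. Both
classes are described by \emph{towers}, which are built from graphs, surfaces
and tori. Bridson, Tweedale and Wilton~\cite{BTW} proved the following two
theorems about them, and our purpose is to give simpler proofs.

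\begin{letterthm}[Theorem~\ref{virtual}]\label{A}
  Any limit group $L$ has a subgroup of finite index that embeds in a
  positive-genus tower. For elementarily free $L$, a hyperbolic positive-genus
  tower will do.
\end{letterthm}

\begin{letterthm}[Theorem~\ref{main}]\label{B}
  If $L$ is elementarily free, then $L$ is measure equivalent to a free group
  of finite rank.
\end{letterthm}

In~\cite{BTW}, theorem~\ref{B} is deduced from theorem~\ref{A} and Gaboriau's
gluing theorem, which rests on percolation theory. Conley, Gaboriau, Marks and
Tucker-Drob~\cite{CGMT} gave a second proof, using their existence theorems for
measurable one-ended spanning subforests. They obtain more, namely that every
free probability-measure-preserving action of $L$ is treeable. Both arguments
pass from treeability to measure equivalence by a theorem of
Hjorth~\cite{Hjo06}.

The proof given here uses none of these results. Attaching a surface amounts to
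adding some free generators, which gives a group $H$, and then two more
generators $a,b$ and one relation, which gives a group $\Gamma$. We toss one
coin for each coset of $\langle ab^{-1}\rangle$ in $\Gamma$, and let a new
letter $t$ act on that coset as $a$ or as $b$ accordingly. Almost surely
$H*\langle t\rangle$ then acts simply transitively on $\Gamma$, and this is
already a measure equivalence. The only probabilistic fact needed is that
$1-\theta=(1-\theta/2)^2$ forces $\theta=0$.

The idea of obtaining a tree by deleting the edges dual to a one-ended forest
comes from Benjamini, Lyons, Peres and Schramm~\cite{BLPS}, and is used
in both~\cite{Gab05} and~\cite{CGMT}. Bowen~\cite{Bow11} has rewired Cayley
graphs of free groups using random labels on the cosets of a cyclic subgroup.
What appears to be new is the particular rule above. It makes the forest a
critical branching process, and it makes the surviving edges the graph of a
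single permutation.

For theorem~\ref{A} we keep the scheme of~\cite{BTW}, which is to pull back
covers along retractions and reattach the blocks to a larger tower. Their use
of M.~Hall's theorem, homology and a further cover of prime degree is replaced
by residual finiteness and a count of boundary circles.

Section~\ref{towers} recalls towers and proves theorem~\ref{A}.
Section~\ref{ME} proves theorem~\ref{B}; it needs only
definition~\ref{tower} from the preceding section. Section~\ref{further}
comments on wider classes of groups.

\section{Limit groups}\label{towers}
\subsection{Towers}
We use the definitions of~\cite{BTW}. Call a compact connected surface with
non-empty boundary \emph{admissible} if it is a once-punctured torus or has
Euler characteristic at most $-2$.

\begin{definition}\label{tower}
  A \emph{tower space} $X_0$ of height $0$ is a finite wedge of finite graphs,
  tori of any dimension, and closed surfaces with $\chi\le-2$. A tower space
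  $X_h$ of height $h$ results from adding one block to a tower space $X_{h-1}$.
  \begin{enumerate}
    \item A \emph{quadratic block} is an admissible surface $\Sigma$, whose
      boundary circles are glued to essential loops in $X_{h-1}$. There must be
      a retraction $\rho:X_h\to X_{h-1}$ with $\rho_*\pi_1(\Sigma)$
      non-abelian.
    \item An \emph{abelian block} is a torus, with one coordinate circle joined
      by an annulus to an essential loop $c$ that generates a maximal abelian
      subgroup of $\pi_1(X_{h-1})$. Collapsing the other coordinates gives a
      retraction $\rho:X_h\to X_{h-1}$.
  \end{enumerate}
  The group $L_h=\pi_1(X_h)$ is an \emph{($\omega$-residually free) tower}, and
  is called \emph{hyperbolic} if no tori occur. A \emph{limit group} is a
  finitely generated subgroup of a tower. An \emph{elementarily free group} is
  a hyperbolic tower.
\end{definition}

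For the relation with first-order logic see~\cite{KM98,Sela} and
section~\ref{further}. In the present section we need one standard fact
(\cite{Sela}; see also~\cite{CG05}): towers are fully residually free, meaning
that each finite subset is mapped injectively by some homomorphism to a free
group. Hence towers are residually finite, centralizers of non-trivial elements
are abelian and malnormal, and non-abelian subgroups are not virtually abelian.

\subsection{Positive-genus towers}
Let $n(\Sigma)$ be the number of boundary circles of $\Sigma$. As
in~\cite{BTW}, $\Sigma$ has \emph{positive genus} if
$\chi(\Sigma)+n(\Sigma)\le0$, and a tower is \emph{positive-genus} if it can be
built with all its quadratic blocks of positive genus.

\begin{lemma}\label{count}
  Let $\Sigma'$ be a finite connected cover of an admissible surface $\Sigma$.
  If each boundary circle of $\Sigma'$ covers its image with degree at least
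  $2$, then $\Sigma'$ is admissible and has positive genus.
\end{lemma}
\begin{proof}
  We have $n(\Sigma)\le-2\chi(\Sigma)$. This is clear for the punctured torus,
  and otherwise $n(\Sigma)\le2-\chi(\Sigma)\le-2\chi(\Sigma)$. The covering has
  degree $d\ge2$, so $\chi(\Sigma')\le-2$ and
  \[
  n(\Sigma')\le d\,n(\Sigma)/2\le-d\,\chi(\Sigma)=-\chi(\Sigma').\qedhere
  \]
\end{proof}

This suffices for hyperbolic towers. For abelian blocks we need a routine
lemma, and the following observation about graphs of groups.
\begin{itemize}
  \item[$(\dagger)$] If an element of a vertex group $V$ is not conjugate in
    $V$ into an incident edge group, then its centralizer lies in $V$.
\end{itemize}
Indeed, such an element fixes only one vertex of the Bass--Serre tree.

\begin{lemma}\label{extend}
  If $Z$ is the centralizer of a non-trivial element in a positive-genus tower
  $P$, then $P*_Z(Z\times\Z^k)$ is a positive-genus tower.
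\end{lemma}
\begin{proof}
  If $Z$ is cyclic, add an abelian block. Suppose it is not. In the
  Bass--Serre tree of the top block no non-trivial element fixes a segment of
  length $3$, because the edge groups form a malnormal family in
  $\pi_1(\Sigma)$ (quadratic case) or in the lower tower (abelian case). As $Z$
  is not free, it contains a non-trivial element with a fixed point. It
  preserves the bounded fixed set of that element, and so fixes a vertex.
  Descending the tower, and using Kurosh's theorem at height $0$, we may
  conjugate $Z$ into $\pi_1(T)$ for one of the tori $T$. Then $Z=\pi_1(T)$.

  Replace $T$ by $T\times(S^1)^k$ and attach the later blocks as before. Their
  retractions extend by the identity. The attaching loop of a later abelian
  block has cyclic centralizer in the stage below it, so is not conjugate there
  into $Z$. By $(\dagger)$ it still generates a maximal abelian subgroup.
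\end{proof}

\begin{theorem}\label{virtual}
  Any limit group $L$ has a subgroup of finite index that embeds in a
  positive-genus tower, which may be taken hyperbolic when $L$ is elementarily
  free.
\end{theorem}
\begin{proof}
  It is enough to treat $L=L_h$. We induct on $h$, the case $h=0$ being
  trivial. Let $N\subset L_{h-1}$ have finite index and embed in a
  positive-genus tower $P=\pi_1(W)$, hyperbolic if $L_h$ is. By residual
  finiteness we may shrink $N$ so that it is normal and contains no attaching
  loop of the top block. Put $M=\rho_*^{-1}(N)$ and let $Y\to X_h$ be the
  corresponding finite cover. Since $ML_{h-1}=L_h$ and $M\cap L_{h-1}=N$, the
  preimage $Y'$ of $X_{h-1}$ is connected with fundamental group $N$, and
  $\rho$ lifts to a retraction $\rho':Y\to Y'$.

  Suppose that the top block is a surface $\Sigma$. Then $Y$ is $Y'$ with
  finitely many covers $\Sigma_i$ of $\Sigma$ attached. No attaching loop has a
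  closed lift, so lemma~\ref{count} applies to each $\Sigma_i$. Tower spaces
  are aspherical, so some map $f:Y'\to W$ induces $N\hookrightarrow P$. Use $f$
  to attach the $\Sigma_i$ to $W$, one at a time, and retract each by $f\rho'$.
  The image of $\pi_1(\Sigma_i)$ is isomorphic to a finite-index subgroup of
  $\rho_*\pi_1(\Sigma)$, so is non-abelian. We have added no tori, and have
  built a positive-genus tower $P*_NM$, which contains $M$.

  Suppose instead that
  $L_h=L_{h-1}*_{\langle c\rangle}(\langle c\rangle\times\Z^k)$. Let
  $g_1,\dots,g_m$ represent $N\backslash L_{h-1}/\langle c\rangle$ and let
  $c_j$ generate $N\cap g_j\langle c\rangle g_j^{-1}$. The decomposition of $Y$
  gives $M=M_m$, where $M_0=N$ and
  $M_j=M_{j-1}*_{\langle c_j\rangle}(\langle c_j\rangle\times\Z^k)$. As
  $\langle c\rangle$ is malnormal in $L_{h-1}$, the centralizer of $c_j$ in $N$
  is $\langle c_j\rangle$, and $c_j$ is not conjugate in $N$ into
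  $\langle c_i\rangle$ for $i\ne j$. By $(\dagger)$, its centralizer in
  $M_{j-1}$ is also $\langle c_j\rangle$. So if $M_{j-1}$ lies in a
  positive-genus tower $Q$, and $Z$ is the centralizer of $c_j$ in $Q$, then
  $M_{j-1}\cap Z=\langle c_j\rangle$. By the normal form theorem $M_j$ embeds
  in $Q*_Z(Z\times\Z^k)$. Now apply lemma~\ref{extend} for $j=1,\dots,m$ in
  turn.
\end{proof}

The first assertion of the theorem also follows from a deeper result, the
embedding of limit groups in iterated centralizer extensions of free
groups~\cite{KM98}.

\section{Measure equivalence}\label{ME}
\subsection{Definition and a criterion}
\begin{definition}
  Countable groups $\Gamma$ and $\Lambda$ are \emph{measure equivalent},
  written $\Gamma\me\Lambda$, if some non-zero standard $\sigma$-finite measure
  space carries commuting free measure-preserving actions of $\Gamma$ and
  $\Lambda$, each with a fundamental domain of finite measure.
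\end{definition}

This is an equivalence relation~\cite[section~2]{Fur99}. We shall verify it
through the following standard criterion.

\begin{lemma}\label{coupling}
  Let $\Gamma$ act on a standard probability space $\Omega$, preserving the
  measure. Suppose that each $\omega\in\Omega$ determines, measurably, a simply
  transitive right action $\cdot_\omega$ of $\Lambda$ on the set $\Gamma$, and
  that $(\gamma g)\cdot_{\gamma\omega}\lambda=\gamma(g\cdot_\omega\lambda)$ for
  all $\gamma,g\in\Gamma$ and $\lambda\in\Lambda$. Then $\Gamma\me\Lambda$.
\end{lemma}
\begin{proof}
  Give $\Gamma$ counting measure, and act on $\Omega\times\Gamma$ by
  $\gamma(\omega,g)=(\gamma\omega,\gamma g)$ and
  $(\omega,g)\lambda=(\omega,g\cdot_\omega\lambda)$. These actions commute, are
  free and preserve the measure. Both have fundamental domain
  $\Omega\times\{1\}$.
\end{proof}

\subsection{Punctured tori and pairs of pants}
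Let $H$ be a countable group and let $u,v,w\in H$ have infinite order. Let
$\Gamma$ be the quotient of $H*F(a,b)$ by one of the following two relations,
and define $p,q\in\Gamma$ as shown.
\[
\begin{array}{llll}
  \text{(T)}\quad & ab=baw, & p=b, & q=a;\\[2pt]
  \text{(P)} & aua^{-1}=bvb^{-1}w,\qquad & p=aua^{-1},\quad & q=bvb^{-1}.
\end{array}
\]
These describe the attachment of a punctured torus and of a pair of pants. Put
$C=\langle ab^{-1}\rangle$. A \emph{positive word} is a word in $p$ and $q$,
possibly empty, in which no inverses occur.

\begin{lemma}\label{cosets}
  The group $H$ embeds in $\Gamma$, and distinct positive words $s$ give
  distinct cosets $sC$.
\end{lemma}
\begin{proof}
  In case (T), $\Gamma$ is an amalgam of $H$ and $F(a,b)$ over an infinite
  cyclic group, so both factors embed. If $sC=s'C$ then, after exchanging $s$
  and $s'$ if necessary, $s'=s(ab^{-1})^k$ with $k\ge0$. For $k>0$ the
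  right-hand side is a reduced word ending in $b^{-1}$, so is not positive.
  Hence $s=s'$.

  In case (P), $\Gamma$ is obtained by amalgamating $H$ and $F(p,q)$ along
  $w=q^{-1}p$ and then forming two HNN extensions, with stable letters $a$ and
  $b$. So $H$ and $F(p,q)$ embed. The exponent sum of $a$ is a homomorphism
  $\Gamma\to\Z$ that kills $F(p,q)$ and is injective on $C$. Hence
  $F(p,q)\cap C=1$.
\end{proof}

The next proposition is the heart of the paper. In case (T) the statement is
due to Gaboriau~\cite{Gab05}.

\begin{proposition}\label{key}
  In both cases, $\Gamma\me H*\Z$.
\end{proposition}
\begin{proof}
  Let $K$ be the graph with vertex set $\Gamma/H$ and, for each $g\in\Gamma$
  and $x\in\{a,b\}$, an edge $(g,x)$ from $gH$ to $gxH$. A word in
  $a^{\pm1},b^{\pm1}$ and elements of $H$, read from a starting element
  $g\in\Gamma$, traces a path in $K$; letters from $H$ cross no edge. In
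  particular $K$ is connected. We use chains with coefficients in $\Z/2$. The
  two sides of the relation, read from $g$, together trace the \emph{square}
  \[
  \sigma_g=(g,a)+(g,b)+(gp,a)+(gq,b).
  \]
  Each edge lies in exactly two squares. Moreover, each closed path is a finite
  sum of squares. Indeed, it is traced by a word that is trivial in $\Gamma$.
  The chain traced by a word depends only on its class in $H*F(a,b)$, and here
  that class is a product of conjugates of the relator and its inverse.

  \emph{Step 1: the coins.} Let $\Omega=\{a,b\}^{\Gamma/C}$, with the product
  of the uniform measures. Regard its points as functions
  $\omega:\Gamma\to\{a,b\}$ that are constant on each coset $gC$, and let
  $\Gamma$ act by $(\gamma\omega)(g)=\omega(\gamma^{-1}g)$. Of the two edges
  $(g,a)$ and $(g,b)$, keep $(g,\omega(g))$ and delete the other, which we call
  $d_g$. Let $T_\omega$ be the subgraph consisting of all vertices and all kept
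  edges.

  Call $g'\ne g$ a \emph{child} of $g$ if $d_{g'}$ lies in $\sigma_g$. Thus
  $gp$ is a child of $g$ exactly when $\omega(gp)=b$, and $gq$ is a child
  exactly when $\omega(gq)=a$. There are no other children. The descendants of
  $g$ have the form $gs$ with $s$ a non-empty positive word, so $g$ is not
  among them.

  \emph{Step 2: almost surely, every element has finitely many descendants.}
  The probability $\theta$ that $g$ has infinitely many descendants does not
  depend on $g$. Let $E_p$ be the event that $p$ is a child of $1$ and has
  infinitely many descendants, and define $E_q$ likewise. By
  lemma~\ref{cosets}, the values of $\omega$ at positive words are independent.
  So $E_p$ and $E_q$ each have probability $\theta/2$. They are independent,
  because they involve only words beginning with $p$ and with $q$ respectively.
  Their union has probability $\theta$, so
  \[
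  1-\theta=(1-\theta/2)^2
  \]
  and $\theta=0$. From now on we restrict to the invariant conull set of
  $\omega$ for which every element has finitely many descendants. A child of
  $g$ then has strictly fewer descendants than $g$.

  \emph{Step 3: $T_\omega$ is a tree.} The endpoints of $d_g$ are joined by the
  other three sides of $\sigma_g$. Each of these is either kept or equal to
  $d_{g'}$ for a child $g'$ of $g$. By induction on the number of descendants,
  the endpoints of every deleted edge are joined in $T_\omega$. So $T_\omega$
  is connected.

  Suppose that $T_\omega$ contains an embedded circuit, and write it as
  $\sum_{g\in S}\sigma_g$ with $S$ finite and non-empty. Choose $g\in S$ with
  the most descendants. The edge $d_g$ lies in $\sigma_g$ and in just one other
  square $\sigma_{g^*}$. Since $g$ is a child of $g^*$, we have $g^*\notin S$.
  So the deleted edge $d_g$ occurs in the circuit, a contradiction.

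  \emph{Step 4: the action.} The map $g\mapsto g\,\omega(g)$ sends each coset
  $gC$ bijectively onto $gCa=gCb$. These images partition $\Gamma$, so the map
  is a permutation. We therefore obtain a right action of
  $\Lambda=H*\langle t\rangle$ on $\Gamma$ by setting
  \[
  g\cdot_\omega t=g\,\omega(g),\qquad g\cdot_\omega y=gy\quad(y\in H).
  \]
  It is measurable in $\omega$ and has the equivariance required in
  lemma~\ref{coupling}, as one sees on generators.

  The orbits are unions of cosets $gH$, and $T_\omega$ has one edge from $gH$
  to $(g\cdot_\omega t)H$ for each $g$. As $T_\omega$ is connected, the action
  is transitive. The subgroup $H$ acts freely. Any element of $\Lambda$ outside
  $H$ is a reduced word involving $t$, and applying it to $g$ letter by letter
  traces a path of positive length in $T_\omega$. This path could backtrack
  only at a subword $tyt^{-1}$ or $t^{-1}yt$ with $y\in H$. But there $y\ne1$,
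  so the two edges crossed are distinct. Since $T_\omega$ is a tree, the path
  is not closed, and $g$ is not fixed. The action is thus simply transitive,
  and lemma~\ref{coupling} applies.
\end{proof}

\subsection{Elementarily free groups}
It remains to recognize the relations (T) and (P) in a tower. Write $F_k$ for
the free group of rank $k$.

\begin{lemma}\label{surface}
  Let $G=\pi_1(X)$ be countable and torsion-free. Let $G'$ be the fundamental
  group obtained either by gluing an admissible surface $\Sigma$ to $X$ along
  essential loops, or by wedging on a closed surface $\Sigma$ with $\chi\le-2$.
  Then for each $k\ge0$ there is an $l\ge0$ with $G'*F_k\me G*F_l$.
\end{lemma}
\begin{proof}
  Let $\Sigma$ have $n$ boundary circles and cap them off to get a closed
  surface $\hat\Sigma$. Describe $\hat\Sigma$ by a one-vertex polygonal word
  $r(x_1,\dots,x_m)$, empty for the sphere, so that $\chi(\Sigma)=2-m-n$. By
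  van Kampen's theorem, $G'$ is obtained from $G$ by adding generators
  $x_1,\dots,x_m,t_2,\dots,t_n$ and the relator
  \[
  r\cdot(t_2c_2t_2^{-1})\cdots(t_nc_nt_n^{-1})\cdot c_1,
  \]
  where the $c_i\in G\smallsetminus\{1\}$ are the suitably oriented attaching
  loops. For $n=0$ the relator is just $r$. We choose two of the new generators
  to be $a$ and $b$.
  \begin{enumerate}
    \item Suppose that $\hat\Sigma$ has a torus as a connected summand, which
      holds if it is a torus or if $m\ge3$. Choose $r$ to begin with
      $x_1^{-1}x_2^{-1}x_1x_2$. The relation has the form (T) with $a=x_1$ and
      $b=x_2$.
    \item Suppose that $n\ge3$. Permute the relator cyclically so that it
      begins with $(t_2c_2t_2^{-1})(t_3c_3t_3^{-1})$. The relation has the form
      (P) with $a=t_3$, $b=t_2$, $u=c_3$ and $v=c_2^{-1}$.
    \item Otherwise $m,n\le2$ and $\chi(\Sigma)\le-2$, so $m=n=2$ and
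      $\hat\Sigma$ is a Klein bottle. With $r=x_1x_2x_1x_2^{-1}$, the relator
      is conjugate to $(x_2x_1x_2^{-1})(t_2c_2t_2^{-1})c_1x_1$. The relation
      has the form (P) with $a=t_2$, $b=x_2$, $u=c_2$ and $v=x_1^{-1}$.
  \end{enumerate}
  Let $H$ be the free product of $G$, $F_k$ and the free group on the new
  generators other than $a$ and $b$. In each case $w^{-1}$ is the rest of the
  relator, which is a non-empty reduced word in $H$ (when $n=0$, because
  $m\ge4$). As $H$ is torsion-free, $w$ has infinite order, and so do $u$ and
  $v$. Proposition~\ref{key} gives $G'*F_k\me H*\Z$.
\end{proof}

\begin{theorem}\label{main}
  If $L$ is elementarily free, then $L\me F_l$ for some finite $l$.
\end{theorem}
\begin{proof}
  There is a sequence $G_0,\dots,G_j=L$ in which $G_0$ is the fundamental group
  of a finite graph and each step adds a surface as in lemma~\ref{surface}.
  Each $G_i$ is torsion-free, being inductively the fundamental group of a
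  graph of torsion-free groups. Applying the lemma from the top down gives
  \[
  L=G_j\me G_{j-1}*F_{l_1}\me\cdots\me G_0*F_{l_j},
  \]
  and the last group is free of finite rank.
\end{proof}

\section{Extended towers and arbitrary limit groups}\label{further}
\noindent We have followed~\cite{BTW} in defining elementarily free groups by
towers. Guirardel, Levitt and Sklinos~\cite{GLS} have since explained that, to
obtain every finitely generated group $G$ with the first-order theory of $F_2$,
one should allow \emph{extended} towers, in which a surface may be attached to
a disconnected base. They also show that for any such $G$, some $G*F_k$ is
built from the trivial group by taking free products with $\Z$ and gluing
admissible surfaces to a connected base along essential loops. The proof of
theorem~\ref{main} makes no use of retractions, and applies to $G*F_k$
unchanged. Being measure equivalent to a free group passes to
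subgroups~\cite[$\mathbf{P_{ME}9}$]{Gab05}, so $G$ too is measure equivalent to
a free group.

The argument does not answer Gaboriau's question for arbitrary limit groups.
Proposition~\ref{key} needs two new letters in one relation, so that each
square has a choice of edge to delete, whereas the relation $aca^{-1}=c$ of a
centralizer extension has only one. The analogous question for group von
Neumann algebras is answered positively in a recent preprint of Grabowski and
Wirth~\cite{GW}.

\end{document}
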